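\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

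\title{Exponential instability of time-modulated resonator chains\\ for almost every modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider one-dimensional chains of resonators whose material parameters vary periodically in time, with no restriction on the frequency of the waves. We prove that an infinite chain with an impedance mismatch has finite-energy solutions of exponentially growing energy for almost every amplitude and frequency of the modulation. No resonance condition is needed. The growth comes from the splitting of Fabry--P\'erot rays at the interfaces, and it lies in the essential spectrum of the monodromy operator. For a radiating chain of $N$ resonators and a small amplitude $\eps$, we bound the growth exponent of high-frequency wave packets above and below by expressions of the form $A\eps^2-BN^{-2}$. At high contrast, this exponent is governed by the top eigenvalue of an explicit tridiagonal matrix. For a sinusoidally modulated compressibility it becomes positive at $N\approx\pi/\eps$. The instability carries over to rows of cubic resonators in higher dimensions.
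\end{abstract}

\section{Introduction}

Systems of high-contrast resonators are usually analyzed through discrete approximations. In \cite{ALLS1}, a tridiagonal frequency-dependent capacitance matrix is shown to describe the Fabry--P\'erot resonances of a finite chain near any fixed frequency. Periodic chains and higher dimensions are treated in \cite{ALLS2,ALLSU}. The last step of the program announced in \cite{ALLS1} concerns time-modulated systems. Their subwavelength theory \cite{AH,ACHR1,ACHR2} reduces the wave equation to finitely many Hill equations, in which amplification appears as parametric resonance. Beyond the subwavelength regime, a basic question is whether the modulated system is stable when all frequencies are taken into account.

In \cite{NHA}, upper bounds on the energy growth in time-periodic media are proved, and it is pointed out that such estimates cannot establish the existence of growing solutions. Exponential growth is known for specially constructed coefficients \cite{CR,CPR}. It is also known when the characteristics are attracted by a periodic orbit; see \cite{dlLP,LW} and, for limit cycles in space-time materials, \cite{DH}. For a cavity with a periodically moving wall, this happens on mode-locking intervals of parameters, while the energy remains bounded on a set of parameters of positive measure \cite{dlLP}. In media that vary randomly in time, growth occurs without any tuning \cite{CCPS}.

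In this paper, we show that periodically modulated resonator chains need neither tuning nor randomness to be unstable. An infinite chain is exponentially unstable for Lebesgue-almost every amplitude and frequency of the modulation. A weakly modulated radiating chain is unstable, again for almost all parameters, once its length exceeds a constant times the inverse amplitude. At high contrast we obtain an explicit tridiagonal matrix and an explicit critical length. These also apply to the slow modulations of the subwavelength theory, whatever the Hill equations predict.

The mechanism is as follows. A ray that enters a resonator at time $\tau$ and leaves it at time $\tau'$ has its wave number multiplied by $c(\tau')/c(\tau)$, where $c$ is the interior wave speed. Multiple reflections spread the exit times over the modulation period, and on average this produces a gain. Two difficulties have to be overcome. The exponentially many rays could interfere, and successive gains are strongly correlated. We handle the first by proving that distinct rays almost never recombine, and the second by a spectral gap.

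Several ingredients have classical origins. Exponential Fermi acceleration through switching between components of phase space is known for particles in billiards \cite{GRT}. Branching rays and the problem of their recombination are studied for static media in \cite{JSS}. The passage from the absence of an invariant measure to a spectral gap, and then to a nonzero exponent, is Furstenberg's argument \cite{F}; see also \cite{B} for diffeomorphisms. The compactness of the lower-order coupling in a hyperbolic system goes back to \cite{NRL}. The balance between gain and diffusive loss is that of Letokhov's random laser \cite{L}.

The sections are arranged as follows. Section~\ref{sec:2} contains the model and the statements. Section~\ref{sec:3} is about the circle maps that describe the crossing of a layer. In Section~\ref{sec:4} we compute the energy of high-frequency wave packets in terms of a random ray. Section~\ref{sec:5} establishes the spectral gap and deduces the growth estimates at arbitrary contrast. The high-contrast limit is computed in Section~\ref{sec:6}.

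\section{Model setting and main results}\label{sec:2}

We describe the modulated chain in Section~\ref{sec:model} and introduce the ray exponent and the gain matrix in Section~\ref{sec:ray}. The theorems are stated in Section~\ref{sec:results}.

\subsection{Model setting}\label{sec:model}

The resonators are disjoint intervals $D_i=(x_{2i-1},x_{2i})$ of lengths $\ell_i>0$, separated by spacings $s_i=x_{2i+1}-x_{2i}>0$. Either $1\le i\le N$ with $N\ge2$, or $i\in\Z$, in which case we write $N=\infty$. The chain occupies $X=(x_1,x_{2N})$ or $X=\R$, respectively. Its \emph{layers} are the intervals $I_j=(x_j,x_{j+1})\subset X$, of length $d_j$. We study
\begin{equation}\label{eq:wave}
\partial_t\Big(\frac1{\kappa(x,t)}\partial_tu\Big)-\partial_x\Big(\frac1{\rho(x,t)}\partial_xu\Big)=0,\qquad x\in\R,
\end{equation}
where $\kappa=\rho=1$ outside the resonators and
\begin{equation}\label{eq:coef}
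\kappa(x,t)=\frac{\delta r^{-2}}{1+\eps a_i(\Omega t)},\qquad
\rho(x,t)=\frac{\delta}{1+\eps b_i(\Omega t)},\qquad x\in D_i .
\end{equation}
As in \cite{ALLS1}, $\delta>0$ is the density contrast and $r>0$ is the ratio of the static wave speeds. The static travel times are $t_{2i-1}=r\ell_i$ and $t_{2i}=s_i$. The modulation has amplitude $\eps\in(0,1)$, frequency $\Omega>0$ and period $T=2\pi/\Omega$. We write $\langle\cdot\rangle$ for the mean over a period. The wave speed $c=\sqrt{\kappa/\rho}$ and the impedance $\sigma=\sqrt{\kappa\rho}$ take the values $c_j(t)$ and $\sigma_j(t)$ in $I_j$. We assume throughout:
\begin{itemize}
\item[(H1)] $a_i,b_i$ are real $2\pi$-periodic trigonometric polynomials of mean zero, bounded by $1$ in modulus, and $a_i\ne b_i$.
\item[(H2)] The $\ell_i$ and $s_i$ belong to a fixed finite list, and each pair $(a_i,b_i)$ is an arbitrary phase shift of a pair from a fixed finite list.
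\item[(H3)] $\sigma_{2i-1}(t)\ne1$ for all $i$ and $t$.
\end{itemize}
By (H1), the speed in each resonator is nonconstant. Condition (H2) allows periodic, defective and disordered chains, as well as travelling-wave modulations. Condition (H3) holds if $\delta$ is small, or if $\delta\ne r$ and $\eps$ is small. We let $q$ be the largest degree in the list of profiles.

We use the variables $w_\pm=\sigma^{-1/2}(c^{-1}\partial_tu\mp\partial_xu)$, viewed as one function $w$ of $z=(x,\pm)$. The energy in the chain is
\[
E(t)=\int_X\Big(\frac{|\partial_tu|^2}{\kappa}+\frac{|\partial_xu|^2}{\rho}\Big)\dd x
=\frac12\int_Xc\,\big(|w_+|^2+|w_-|^2\big)\dd x .
\]
It is comparable to the squared norm of $w$ in $\mathcal H=L^2(X\times\{\pm\})$. Initial data are supported in $X$, and waves that leave $X$ do not return. We denote by $U(t)$ the solution operator $w(0)\mapsto w(t)$ on $\mathcal H$, so that $U(T)$ is the monodromy operator.

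\subsection{The ray exponent and the gain matrix}\label{sec:ray}

A \emph{ray} moves in $I_j$ with velocity $\pm c_j(t)$. If it starts to cross $I_j$ at time $t$, it reaches the other end at the time $\varphi_j(t)$ defined by
\begin{equation}\label{eq:phi}
\int_t^{\varphi_j(t)}c_j(s)\dd s=d_j,\qquad\text{so that}\qquad
\varphi_j'(t)=\frac{c_j(t)}{c_j(\varphi_j(t))}.
\end{equation}
There it is either reflected or transmitted. An \emph{itinerary} starting at a given interface is a sequence $\alpha=(j_1,\dots,j_n)$, $n\ge0$, of layers that a ray from this interface can cross in that order. We set $\Phi_\alpha=\varphi_{j_n}\circ\dots\circ\varphi_{j_1}$.

\begin{definition}
The pair $(\eps,\Omega)$ is \emph{separating} if $\Phi_\alpha\not\equiv\Phi_\beta$ for any two distinct itineraries $\alpha,\beta$ starting at the same interface.
\end{definition}

This property does not depend on $\delta$, and it is typical for every chain.

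\begin{proposition}\label{prop:sep}
For every $\Omega$ outside a countable set, $(\eps,\Omega)$ is separating for all but countably many $\eps\in(0,1)$. In particular, almost every pair is separating.
\end{proposition}

We now make the ray random. Suppose that at time $t$ it reaches the interface between its layer $I_j$ and a neighbor $I_{j'}$, which may be an exterior half-line. It is then transmitted with probability
\begin{equation}\label{eq:p}
p=\frac{4\sigma_j(t)\sigma_{j'}(t)}{(\sigma_j(t)+\sigma_{j'}(t))^2},
\end{equation}
and reflected otherwise. Its \emph{gain} $G_t$ starts from $G_0=1$, is multiplied by $c_j(t)/c_{j'}(t)$ at each transmission, and is set to zero when the ray leaves $X$. Let $\E_z$ be the expectation for the ray that starts from $z$ at time $0$. The \emph{ray exponent} $\Gamma$ is defined by
\begin{equation}\label{eq:Gamma}
\Lambda(t)=\esssup_z\E_z[G_t],\qquad \Gamma=\lim_{t\to\infty}\frac1t\log\Lambda(t).
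\end{equation}
The limit exists because $n\mapsto\Lambda(nT)$ is submultiplicative and $\Lambda(t')\le C\Lambda(t)$ for $t\le t'\le t+T$. It is finite, as one sees from (H3) by considering the ray that is always reflected.

For $N<\infty$, set $m_k^{(i)}=\big\langle c_{2i-1}^k/(1+\eps b_i(\Omega\,\cdot))\big\rangle$. The \emph{gain matrix} $\cM$ is the tridiagonal matrix of size $2N-1$ given by
\begin{equation}\label{eq:M}
\begin{aligned}
(\cM H)_{2i-1}&=\frac2{\ell_i}\Big(m_3^{(i)}(H_{2i-2}+H_{2i})-2m_2^{(i)}H_{2i-1}\Big),\\
(\cM H)_{2i}&=\frac2{s_i}\Big(m_0^{(i)}H_{2i-1}+m_0^{(i+1)}H_{2i+1}-\big(m_1^{(i)}+m_1^{(i+1)}\big)H_{2i}\Big),
\end{aligned}
\end{equation}
with $H_0=H_{2N}=0$. It depends neither on $\delta$ nor on $\Omega$. The entries next to its diagonal are positive. Hence its eigenvalues are real, and the largest one, $\lambda_*$, has positive left and right eigenvectors.

\subsection{Main results}\label{sec:results}

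Our principal result is the instability of infinite chains.

\begin{theorem}\label{thm:infinite}
Let $N=\infty$. For every separating pair $(\eps,\Omega)$, and hence for almost every pair, we have $\Gamma>0$, and a dense set of real finite-energy data satisfies
\[
\lim_{t\to\infty}\frac1t\log E(t)\ge\Gamma>0 .
\]
If the coefficients are periodic in $x$, then for every quasi-momentum the monodromy operator on quasi-periodic functions has essential spectral radius at least $\ee^{\Gamma T/2}>1$.
\end{theorem}

The link between rays and waves holds for finite chains as well. Part (i) below shows that $\Gamma$ is exactly the growth exponent of frequency-averaged high-frequency wave packets.

\begin{theorem}\label{thm:rays}
Let $2\le N\le\infty$ and let $(\eps,\Omega)$ be separating.
\begin{itemize}
\item[(i)] If $f$ is bounded, has bounded support, and has only one nonzero component, then for every $t>0$,
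\begin{equation}\label{eq:packet}
\lim_{K\to\infty}\frac1K\int_K^{2K}\big\|U(t)(\ee^{\ii\xi x}f)\big\|^2\dd\xi=\int|f(z)|^2\,\E_z[G_t]\dd z .
\end{equation}
\item[(ii)] The essential spectral radius of $U(T)$ is at least $\ee^{\Gamma T/2}$. For coefficients periodic in $x$, the same holds at each quasi-momentum.
\item[(iii)] For a dense set of real data, $\lim_{t\to\infty}t^{-1}\log E(t)$ exists and is at least $\Gamma$.
\end{itemize}
\end{theorem}

Next we determine the size of $\Gamma$ for weak modulation, at any contrast.

\begin{theorem}\label{thm:weak}
Let $\delta\ne r$, and assume that
\begin{equation}\label{eq:nonres}
n\Omega t_j\notin\pi\Z\qquad\text{for }1\le n\le2q
\end{equation}
and for every travel time $t_j$ allowed by \textup{(H2)}. There are $\eps_0,C>0$, depending only on $\delta$, $r$, $\Omega$ and the lists in \textup{(H2)}, such that
\begin{equation}\label{eq:law}
\frac{\eps^2}{C}-\frac{C}{N^2}\le\Gamma\le C\eps^2-\frac1{CN^2},
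\qquad 0<\eps\le\eps_0,\quad 2\le N\le\infty .
\end{equation}
In particular, if $(\eps,\Omega)$ is also separating and $N>C/\eps$, then the radiating chain is exponentially unstable.
\end{theorem}

At high contrast the constants can be identified.

\begin{theorem}\label{thm:contrast}
Fix a finite chain and $\eps\in(0,1)$.
\begin{itemize}
\item[(i)] If $(\eps,\Omega)$ is separating, then $\Gamma=\delta\lambda_*+o(\delta)$ as $\delta\to0$.
\item[(ii)] There is a constant $C$, independent of $\delta$ and $\Omega$, such that
\[
|\Gamma-\delta\lambda_*|\le C\delta\Big(\Omega+\frac\delta\Omega\Big)\qquad\text{whenever }C\delta\le\Omega\le1 .
\]
In particular, $\Gamma=\delta\lambda_*+\cO(\delta^{3/2})$ when $\Omega$ is of order $\delta^{1/2}$.
\item[(iii)] Suppose that the pairs $(a_i,b_i)$ are phase shifts of each other, so that $m_k^{(i)}=m_k$. Then $\mathfrak g:=m_0m_3/(m_1m_2)>1$, and
\begin{equation}\label{eq:Nc}
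\lambda_*>0\iff N>N_c:=\frac{\pi}{2\arctan\sqrt{\mathfrak g-1}} .
\end{equation}
\end{itemize}
\end{theorem}

\begin{example*}
Take $a_i(\theta)=\cos(\theta+\vartheta_i)$ and $b_i=0$. Then $r^km_k=1+\frac{k(k+2)}{16}\eps^2+\cO(\eps^4)$, so
\[
\mathfrak g=1+\frac{\eps^2}4+\cO(\eps^4),\qquad N_c=\frac\pi\eps+\cO(\eps).
\]
If $(\eps,\Omega)$ is separating and $N>N_c$, the chain is exponentially unstable for all small $\delta$. The number $N_c$ does not depend on the lengths, the spacings, the phases or $\Omega$.
\end{example*}

The instability is not confined to one dimension. The next statement applies, for instance, to a finite row of aligned cubes in $\R^3$ and to a crystal of such cubes.

\begin{corollary}\label{cor:dim}
Let $d\ge2$. Let $\kappa,\rho$ on $\R^d\times\R$ be bounded above and below by positive constants, $T$-periodic in $t$, and $C^1$ in $t$ with values in $L^\infty$. Suppose that in a tube $\R\times B$, with $B\subset\R^{d-1}$ a ball, they are the coefficients of a chain along the first coordinate. If $(\eps,\Omega)$ is separating and $\Gamma>0$, then $\partial_t(\kappa^{-1}\partial_tu)=\nabla\cdot(\rho^{-1}\nabla u)$ has finite-energy solutions whose energy grows with exponent at least $\Gamma$.
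\end{corollary}

\begin{remark}
Some exceptional parameters must be excluded in Theorem~\ref{thm:infinite}; see Remark~\ref{rem:exception}. For the growth of arbitrary solutions, $\Gamma$ is only a lower bound, and we do not claim that $\Gamma<0$ implies stability. By density, smooth data are amplified by arbitrarily large factors when the pair is separating and $\Gamma>0$. We do not know whether a single smooth solution must grow exponentially for all time.
\end{remark}

\section{Crossing maps and separating parameters}\label{sec:3}

Each $\varphi_j$ commutes with translation by $T$, so it defines a diffeomorphism of $\T=\R/T\Z$. We first prove Proposition~\ref{prop:sep}. We then show, in a quantitative form, that the round-trip maps $\varphi_j^2=\varphi_j\circ\varphi_j$ of two adjacent layers have no common invariant measure.

\subsection{Proof of Proposition \ref{prop:sep}}

Set $g_{2i-1}=a_i-b_i$ and $g_{2i}=0$. Then $c_j=(d_j/t_j)\big(1-\frac\eps2g_j(\Omega t)+\cO(\eps^2)\big)$. By \eqref{eq:phi}, $\varphi_j$ is real analytic in $(\eps,t)\in(-1,1)\times\R$, and
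\begin{equation}\label{eq:phiexp}
\varphi_j(t)=t+t_j+\frac\eps2\int_t^{t+t_j}g_j(\Omega s)\dd s+\cO(\eps^2).
\end{equation}
Let $L_\alpha=t_{j_1}+\dots+t_{j_n}$. For $0<s<L_\alpha$, let $\alpha(s)$ be the layer occupied at time $s$ by the unmodulated ray that follows $\alpha$ from time $0$. Composing \eqref{eq:phiexp} gives
\begin{equation}\label{eq:Phiexp}
\Phi_\alpha(t)=t+L_\alpha+\frac\eps2\int_0^{L_\alpha}g_{\alpha(s)}(\Omega t+\Omega s)\dd s+\cO(\eps^2).
\end{equation}

Fix distinct itineraries $\alpha,\beta$ starting at the same interface. If $L_\alpha\ne L_\beta$, then $\Phi_\alpha-\Phi_\beta$ is nonzero at $\eps=0$. Suppose that $L_\alpha=L_\beta=L$. At the first place where the itineraries differ, one crosses a resonator $I_j$ and the other crosses a spacing. By (H1), some Fourier coefficient $\widehat g_j(n)$ with $n\ne0$ is nonzero. The step function $s\mapsto\widehat g_{\alpha(s)}(n)-\widehat g_{\beta(s)}(n)$ is therefore nonzero on an interval. By \eqref{eq:Phiexp}, the coefficient of $\eps\,\ee^{\ii n\Omega t}$ in $\Phi_\alpha-\Phi_\beta$ equals
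\[
\frac12\int_0^L\big(\widehat g_{\alpha(s)}(n)-\widehat g_{\beta(s)}(n)\big)\ee^{\ii n\Omega s}\dd s .
\]
This is a nonzero entire function of $\Omega$, so it has at most countably many zeros.

In both cases, for $\Omega$ outside a countable set there is a time $t$ at which $\eps\mapsto\Phi_\alpha(t)-\Phi_\beta(t)$ is a nonzero analytic function on $(-1,1)$. Thus $\Phi_\alpha\equiv\Phi_\beta$ for at most countably many $\eps$. There are countably many pairs $(\alpha,\beta)$, which proves the first assertion. The non-separating pairs form a countable union of closed sets, so the second follows from Fubini's theorem. \qed

\subsection{Absence of almost invariant densities}

\begin{lemma}\label{lem:irr}
If $(\eps,\Omega)$ is separating, then each $\varphi_j^2$ is conjugate to an irrational rotation of $\T$. Its only invariant probability measure is proportional to $c_j(t)\dd t$.
\end{lemma}

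\begin{proof}
The map $t\mapsto\langle c_j\rangle^{-1}\int_0^tc_j$ conjugates $\varphi_j$ to the translation by $d_j/\langle c_j\rangle$. Suppose that this number is a rational multiple of $T$. Then some iterate $\varphi_j^{2m}$, $m\ge1$, is a translation by a multiple of $T$. It commutes with $\varphi_{j'}^2$, where $I_{j'}$ is an adjacent layer. Starting at the common interface, $m$ round trips in $I_j$ followed by one in $I_{j'}$ then give the same map as these trips in the opposite order. This contradicts separation.
\end{proof}

Define unitary operators on $L^2(\T)$ by $V_jf=(\varphi_j')^{1/2}f\circ\varphi_j$, and set
\begin{equation}\label{eq:k}
k_*=\inf_j\ \inf_{\|f\|=1}\Big(\|V_j^2f-f\|+\|V_{j+1}^2f-f\|\Big),
\end{equation}
where the first infimum is over all pairs of adjacent layers.

\begin{lemma}\label{lem:k}
\textup{(i)} If $(\eps,\Omega)$ is separating, then $k_*>0$.
\textup{(ii)} If \eqref{eq:nonres} holds, then $k_*\ge\eps/C$ for all sufficiently small $\eps$, uniformly over the chains allowed by \textup{(H2)}.
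\end{lemma}

\begin{proof}
Consider a resonator $I_j$ and an adjacent spacing of length $s$. The round-trip map of the spacing is the rotation by $2s$, which commutes with phase shifts. By (H2), it is therefore enough to treat one such pair.

Let $\|f\|=1$, let $k$ be the sum of the two norms in \eqref{eq:k} for this pair, and put $\dd\nu=|f|^2\dd t$. A change of variables gives $\int(F\circ\varphi_j^2)|V_j^2f|^2\dd t=\int F\dd\nu$, and likewise for the spacing. By the Cauchy--Schwarz inequality, either round-trip map $\Psi$ satisfies
\begin{equation}\label{eq:almost}
\Big|\int(F\circ\Psi-F)\dd\nu\Big|\le2k\|F\|_\infty,\qquad F\in C(\T).
\end{equation}

(i) If $k$ could be arbitrarily small, a weak limit of the measures $\nu$ would be invariant under both maps. By Lemma~\ref{lem:irr}, it would be proportional both to $\mathrm dt$ and to $c_j(t)\dd t$. This is impossible because $c_j$ is not constant.

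(ii) Apply \eqref{eq:almost} to the rotation and use \eqref{eq:nonres}. This gives
\begin{equation}\label{eq:moments}
\int\ee^{\ii m\Omega t}\dd\nu=\cO(k),\qquad0<|m|\le2q .
\end{equation}
By \eqref{eq:phiexp}, $\varphi_j^2(t)=t+2t_j+\eps\psi(t)+\cO(\eps^2)$ with $\psi(t)=\frac12\int_t^{t+2t_j}g_j(\Omega s)\dd s$. Choose $1\le n\le q$ with $\widehat g_j(n)\ne0$. The coefficient of $\ee^{\ii n\Omega t}$ in $\psi$ is
\[
\psi_n=\widehat g_j(n)\,\frac{\ee^{2\ii n\Omega t_j}-1}{2\ii n\Omega}\ne0 .
\]
For $F=\ee^{-\ii n\Omega t}$, Taylor's formula and \eqref{eq:moments} yield
\[
\int(F\circ\varphi_j^2-F)\dd\nu=-\ii n\Omega\,\ee^{-2\ii n\Omega t_j}\psi_n\,\eps+\cO(k+\eps^2).
\]
Together with \eqref{eq:almost}, this gives $\eps\le C(k+\eps^2)$.
\end{proof}

\section{Characteristics and the high-frequency limit}\label{sec:4}

Here we write the solution of \eqref{eq:wave} as a sum over rays, up to a locally compact remainder. Separation then removes the interference terms.

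\subsection{Expansion over rays}

In a layer we have $\kappa^{-1}=1/(\sigma c)$ and $\rho^{-1}=c/\sigma$. Substituting the definition of $w$ into \eqref{eq:wave} and into $\partial_t\partial_xu=\partial_x\partial_tu$ gives
\begin{equation}\label{eq:system}
\partial_tw_\pm\pm c_j\partial_xw_\pm=\frac{\sigma_j'}{2\sigma_j}\,w_\mp\qquad\text{in }I_j .
\end{equation}
Across an interface, $\partial_tu=\frac12\sigma^{1/2}c\,(w_++w_-)$ and $\rho^{-1}\partial_xu=\frac12\sigma^{-1/2}c\,(w_--w_+)$ are continuous. With the indices $\mathsf L,\mathsf R$ for the two sides, this reads
\begin{equation}\label{eq:scatter}
\begin{pmatrix}c_{\mathsf L}w_-^{\mathsf L}\\ c_{\mathsf R}w_+^{\mathsf R}\end{pmatrix}
=\begin{pmatrix}\mathfrak r&\mathfrak t\\ \mathfrak t&-\mathfrak r\end{pmatrix}
\begin{pmatrix}c_{\mathsf L}w_+^{\mathsf L}\\ c_{\mathsf R}w_-^{\mathsf R}\end{pmatrix},
\qquad
\mathfrak r=\frac{\sigma_{\mathsf R}-\sigma_{\mathsf L}}{\sigma_{\mathsf R}+\sigma_{\mathsf L}},\quad
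\mathfrak t=\frac{2\sqrt{\sigma_{\mathsf L}\sigma_{\mathsf R}}}{\sigma_{\mathsf R}+\sigma_{\mathsf L}} .
\end{equation}
The matrix is orthogonal, and $\mathfrak t^2$ is the probability \eqref{eq:p}.

Let $U_0(t,s)$ be the propagator of \eqref{eq:system}--\eqref{eq:scatter} with the right-hand side of \eqref{eq:system} replaced by zero. Following characteristics, we find
\begin{equation}\label{eq:sum}
(U_0(t,0)f)(z')=\sum_\gamma A_\gamma G_\gamma f(z_\gamma).
\end{equation}
The sum is over the rays $\gamma$ that stay in $X$ during $[0,t]$ and end at $z'$. Their number is bounded for fixed $t$. Here $z_\gamma$ is the initial state of $\gamma$, $G_\gamma$ is its gain, and $A_\gamma$ is the product of the matrix entries met along it. Thus $A_\gamma^2$ is the probability of $\gamma$.

Suppose that $\gamma$ visits the layers $j_0,\dots,j_n$ and hits interfaces at the times $\tau_1<\dots<\tau_n$. Vary its initial position $x$, keeping the same reflections and transmissions, and let $x'$ be its final position. We have $|\mathrm d\tau_1/\mathrm dx|=1/c_{j_0}(\tau_1)$ and $|\mathrm dx'/\mathrm d\tau_n|=c_{j_n}(\tau_n)$. Hence \eqref{eq:phi} gives
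\begin{equation}\label{eq:jac}
\Big|\frac{\mathrm dx'}{\mathrm dx}\Big|=\prod_{m=1}^n\frac{c_{j_m}(\tau_m)}{c_{j_{m-1}}(\tau_m)}=\frac1{G_\gamma}.
\end{equation}
In particular, $U_0$ is bounded on $\mathcal H$. The right-hand side of \eqref{eq:system} is a bounded perturbation, so Duhamel's formula produces the unique finite-energy solution $U(t)f$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:compact}
If $f_n\rightharpoonup0$ in $\mathcal H$ and the $f_n$ are supported in a fixed bounded set, then $\|(U(t)-U_0(t,0))f_n\|\to0$. For coefficients periodic in $x$, $U(t)-U_0(t,0)$ is compact on each space of quasi-periodic functions.
\end{lemma}

\subsection{Proofs of Theorem \ref{thm:rays} and Corollary \ref{cor:dim}}

\begin{proof}[Proof of Theorem \ref{thm:rays}]
\textbf{Step 1: Rays do not recombine.}
Suppose that two distinct rays join the same state $z$ at time $0$ to the same state $z'$ at time $t$. They have the same first impact time $\tau_1$ and the same last impact time. Between these times they follow distinct itineraries $\alpha,\beta$ starting at the same interface, so $\Phi_\alpha(\tau_1)=\Phi_\beta(\tau_1)$. By separation and analyticity, $\tau_1$ belongs to a countable set. In a given layer and direction, $\tau_1$ determines $z$. Hence only countably many $z$, and only countably many $z'$, can occur.

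\medskip\noindent\textbf{Step 2: Wave packets.}
The functions $f_\xi=\ee^{\ii\xi x}f$ tend weakly to zero as $\xi\to\infty$. By Lemma~\ref{lem:compact}, we may replace $U$ by $U_0$ in \eqref{eq:packet}. Let $x_\gamma$ be the position of $z_\gamma$. By \eqref{eq:sum},
\[
|(U_0(t,0)f_\xi)(z')|^2=\sum_{\gamma,\gamma'}A_\gamma A_{\gamma'}G_\gamma G_{\gamma'}f(z_\gamma)\overline{f(z_{\gamma'})}\,\ee^{\ii\xi(x_\gamma-x_{\gamma'})}.
\]
Since $f$ has one nonzero component, Step~1 shows that, for almost every $z'$, each nonzero term with $\gamma\ne\gamma'$ has $x_\gamma\ne x_{\gamma'}$. Its mean over $\xi\in[K,2K]$ tends to zero. By dominated convergence and \eqref{eq:jac}, the limit in \eqref{eq:packet} equals
\[
\int\sum_\gamma A_\gamma^2G_\gamma^2|f(z_\gamma)|^2\dd z'
=\int|f(z)|^2\sum_{\gamma:\,z_\gamma=z}A_\gamma^2G_\gamma\dd z .
\]
This proves (i).

\medskip\noindent\textbf{Step 3: Essential spectrum.}
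Take for $f$ the indicator of a bounded set of positive measure, in one layer and one direction, on which $\E_z[G_t]$ is close to $\Lambda(t)$. A compact operator maps $f_\xi$ to a family that tends to zero in norm. Thus (i) gives
\begin{equation}\label{eq:ess}
\|U(t)\|_{\rm ess}^2\ge\Lambda(t).
\end{equation}
Since $U(nT)=U(T)^n$, the spectral radius formula in the Calkin algebra proves the first part of (ii).

In the periodic case, extend $f_\xi$ quasi-periodically from one cell and take positions modulo the period. The terms of \eqref{eq:sum} acquire factors of modulus one that do not depend on $\xi$. Two rays from $z$ whose final states agree modulo the period still have the same last impact time. Step~1 therefore applies, because separation was required of all itineraries with a common start, wherever they end. The rest of the argument is unchanged.

\medskip\noindent\textbf{Step 4: Individual solutions.}
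This is a general fact about powers of an operator (compare \cite{M}), and we include the short proof. Choose real unit vectors $f_n$ with $\|U(nT)f_n\|\ge\frac12\|U(nT)\|$. Given a real $f_0$ and $\eta>0$, set
\[
f=f_0+\eta\sum_{n\ge1}n^{-2}\zeta_nf_n,
\]
with $\zeta_n$ independent and uniform on $[-1,1]$. If the other variables are fixed, the values of $\zeta_n$ for which $\|U(nT)f\|<\eta n^{-4}\|U(nT)\|$ form a set of diameter at most $4n^{-2}$. By the Borel--Cantelli lemma, almost surely this inequality holds for only finitely many $n$. The propagators over time intervals of length at most $T$ are uniformly bounded. Hence $t^{-1}\log E(t)$ converges to $\lim_n(nT)^{-1}\log\|U(nT)\|^2$, which is at least $\Gamma$ by \eqref{eq:ess}. Since $\|f-f_0\|\le2\eta$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Fix $t$, take $f$ as in Step~3, and let $u_\xi$ be the solution of \eqref{eq:wave} with data $f_\xi$. The integral of $\partial_xu_\xi(\cdot,0)$ tends to zero. After changing the data by $o(1)$ in $\mathcal H$, we may thus assume that $u_\xi(\cdot,0)$ is supported in a fixed interval. The data then tend weakly to zero in $H^1\times L^2$. By finite propagation speed and Rellich's theorem, $u_\xi(\cdot,s)\to0$ in $L^2(\R)$, boundedly for $0\le s\le t$.

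Let $\chi\in C_c^\infty(B)$ have unit $L^2$ norm. The function $\chi(y)u_\xi(x,s)$, $(x,y)\in\R\times\R^{d-1}$, solves the $d$-dimensional equation with the source $-\rho^{-1}u_\xi\Delta\chi$, which tends to zero in $L^1(0,t;L^2)$. By the energy inequality, it differs by $o(1)$ in energy from the exact solution with the same data. By \eqref{eq:packet}, the squared norm of the $d$-dimensional propagator is at least $\Lambda(t)/C$, with $C$ independent of $t$. Now apply Step~4 to this propagator.
\end{proof}

\begin{remark}\label{rem:exception}
Consider a periodic chain in which all resonators have the same speed $c_b(t)$ and every $s_i$ is a multiple of $T$. In a spacing, weight $|w|^2$ by $1/c_b(\tau)$, where $\tau$ is the time at which the characteristic through the point left the last interface. Use the weight $1$ in the resonators. At any interface and time $t$, the flux of each of the four waves in \eqref{eq:scatter} is then $|cw|^2/c_b(t)$. Thus $U_0(T,0)$ is unitary for an equivalent norm. By Lemma~\ref{lem:compact}, the essential spectral radius equals $1$ at every quasi-momentum. So Theorem~\ref{thm:infinite} cannot hold for all pairs $(\eps,\Omega)$.
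\end{remark}

\section{Spectral gap and the proofs of Theorems \ref{thm:infinite} and \ref{thm:weak}}\label{sec:5}

We now estimate $\Gamma$. In Section~\ref{sec:gap} we prove that a negative moment of the gain decays exponentially, which forces its mean to grow. In Section~\ref{sec:weak} we compare this growth with the loss by radiation.

\subsection{The spectral gap}\label{sec:gap}

A finite chain is regarded here as a part of an infinite chain built from the same lists. We observe the ray only at the interfaces. Its state $(e,\tau)$, with $e=(j,\pm)$, records that it begins to cross $I_j$ in the direction $\pm$ at time $\tau$. This gives a Markov chain $(e_n,\tau_n)$ with $\tau_{n+1}=\varphi_{j_n}(\tau_n)$. The successors of $e=(j,\pm)$ are $(j\pm1,\pm)$ and $\bar e=(j,\mp)$. We denote by $P_{ee'}(t)$ the probability of the transition $e\to e'$ for an impact at time $t$. By (H2) and (H3), both probabilities are at least some $p_*>0$. Set
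\[
J_n=\prod_{m=0}^{n-1}\frac1{\varphi_{j_m}'(\tau_m)},\qquad
\cA_n=\{I_{j_0},\dots,I_{j_n}\subset X\}.
\]
The initial states $z$ in the directed layer $e_0$ correspond diffeomorphically to the times $\tau_0\in W:=(\varphi_{j_0}^{-1}(0),0)$. By \eqref{eq:phi},
\begin{equation}\label{eq:GJ}
G_t=\mathbf 1_{\cA_n}J_n\,\frac{c_{j_0}(\tau_0)}{c_{j_n}(\tau_n)}\qquad\text{for }\tau_n<t<\tau_{n+1},\ t\ge0 .
\end{equation}
Let $0<\tau_-\le\tau_+$ be bounds for the crossing times $\varphi_j(t)-t$. For a fixed $e_0$, put
\[
Z_n(s)=\int_W\E_{e_0,\tau}\big[J_n^s\mathbf 1_{\cA_n}\big]\dd\tau .
\]

\begin{lemma}\label{lem:time}
Let $A,B\ge0$.
\begin{itemize}
\item[(i)] If $\liminf_n n^{-1}\log Z_n(1)\ge A-B$ for some $e_0$, then $\Gamma\ge A/\tau_+-B/\tau_-$.
\item[(ii)] If $\E_{e,\tau}[J_n\mathbf 1_{\cA_n}]\le C\ee^{n(A-B)}$ for all $e,\tau,n$, then $\Gamma\le A/\tau_--B/\tau_+$.
\end{itemize}
\end{lemma}

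\begin{proof}
The interval $(\tau_n,\tau_{n+1})$ has length at least $\tau_-$ and lies in $S_n=[n\tau_--\tau_+,(n+1)\tau_+]$. By \eqref{eq:GJ}, $Z_n(1)\le C\int_{S_n}\Lambda(t)\dd t$ for large $n$. Under the hypothesis of (i), this gives $A-B\le\max(\Gamma\tau_-,\Gamma\tau_+)$, which implies the claim. Similarly, $G_t\le C\sum_{n:\,t\in S_n}J_n\mathbf 1_{\cA_n}$. Under the hypothesis of (ii), this gives $\Gamma\le\max\{(A-B)/\tau_-,(A-B)/\tau_+\}$.
\end{proof}

\begin{proposition}\label{prop:gap}
There is an absolute constant $C_0$ such that
\[
\limsup_{n\to\infty}\frac1n\log Z_n(-\tfrac12)\le-\eta,\qquad\eta:=\frac{p_*k_*^2}{C_0}.
\]
\end{proposition}

\begin{proof}
Dropping $\mathbf 1_{\cA_n}$ increases $Z_n$, so we work with the infinite chain. On $\bigoplus_eL^2(\T)$ define the bounded operator
\[
(\cK f)_e(\tau)=\sum_{e'}P_{ee'}(\varphi_j(\tau))\,(V_jf_{e'})(\tau),\qquad e=(j,\pm).
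\]
Then $(\cK^nf)_e(\tau)=\E_{e,\tau}[J_n^{-1/2}f_{e_n}(\tau_n)]$.

The probability \eqref{eq:p} is the same on both sides of an interface. Therefore $\sum_{e'}P_{ee'}(t)=\sum_eP_{ee'}(t)=1$. For real $f$, expanding the square and substituting $t=\varphi_j(\tau)$ gives
\begin{equation}\label{eq:dirichlet}
2\|f\|^2-2(\cK f,f)=\sum_{e\to e'}\int_\T P_{ee'}(\varphi_j(\tau))\,|f_e-V_jf_{e'}|^2\dd\tau
\ge p_*\sum_{e\to e'}R(e,e')^2,
\end{equation}
where $R(e,e')=\|f_e-V_jf_{e'}\|$.

Fix $e$ in the layer $I_j$. Let $e^*$ be the other directed layer that starts at the same interface as $e$, and let $I_{j'}$ be its layer. Both
\[
e\to\bar e\to e\qquad\text{and}\qquad e\to\bar e\to e^*\to\overline{e^*}\to e
\]
are cycles of transitions. Since $V_j$ and $V_{j'}$ are unitary,
\begin{align*}
\|f_e-V_j^2f_e\|&\le R(e,\bar e)+R(\bar e,e),\\
\|f_e-V_j^2V_{j'}^2f_e\|&\le R(e,\bar e)+R(\bar e,e^*)+R(e^*,\overline{e^*})+R(\overline{e^*},e).
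\end{align*}
The sum of the left-hand sides bounds $\|f_e-V_{j'}^2f_e\|$. By \eqref{eq:k}, $k_*\|f_e\|$ is thus at most a sum of eight terms $R$. As $e$ varies, each transition is used a bounded number of times. Squaring, summing over $e$ and using \eqref{eq:dirichlet}, we obtain $(\cK f,f)\le(1-\eta)\|f\|^2$ for a suitable $C_0$.

For complex $f$ we have $|(\cK f,f)|\le(\cK|f|,|f|)$. So the numerical radius of $\cK$, and hence its spectral radius, is at most $1-\eta$. Finally, apply $\cK^n$ to the indicator of the $\cO(n)$ directed layers within $n$ steps of $e_0$. This gives $Z_n(-\frac12)\le C\sqrt n\,\|\cK^n\|$, and the spectral radius formula completes the proof.
\end{proof}

Writing $1=J_n^{1/3}(J_n^{-1/2})^{2/3}$ and using H\"older's inequality, we get
\begin{equation}\label{eq:holder}
Z_n(1)\ge\frac{Z_n(0)^3}{Z_n(-\frac12)^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
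For $N=\infty$ we have $Z_n(0)=|W|$, and $\eta>0$ by Lemma~\ref{lem:k}(i). Proposition~\ref{prop:gap}, \eqref{eq:holder} and Lemma~\ref{lem:time}(i) give $\Gamma\ge2\eta/\tau_+>0$. The other assertions follow from Theorem~\ref{thm:rays} and Proposition~\ref{prop:sep}.
\end{proof}

\subsection{Weak modulation and radiative loss}\label{sec:weak}

We assume the hypotheses of Theorem~\ref{thm:weak} and take $\eps$ small. All constants below are uniform in $\eps$, $N$ and the chain. Let $P$ be the transition operator of $(e_n,\tau_n)$, and let $P_0$ be the same operator for $\eps=0$. The static transmission probability $p_0=4\delta r/(\delta+r)^2\in(0,1)$ is the same at all interfaces.

The modulation can give the ray a drift, which would carry it out of a finite chain. The next lemma will show that this drift is of order $\eps^2$. Call $F(e,\tau)$ \emph{oscillating} if it is a real trigonometric polynomial in $\Omega\tau$, of degree at most $q$ and of mean zero, with coefficients bounded uniformly in $e$.

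\begin{lemma}\label{lem:corrector}
For every oscillating $F$ there is an oscillating $\chi$ such that $\chi-P\chi=F+\cO(\eps)$ uniformly.
\end{lemma}

\begin{proof}
On the $n$th harmonic, $0<|n|\le q$, the operator $P_0$ acts as the matrix $Q$ obtained from the static transition matrix by multiplying the rows $(j,\pm)$ by $\ee^{\ii n\Omega t_j}$. We have $Q_{ee}=0$ and $(Q^2)_{ee}=(1-p_0)^2\ee^{2\ii n\Omega t_j}$. The absolute row sums of $\big(\frac12(1+Q)\big)^2$ are therefore at most
\[
1-\tfrac14\Big(1+(1-p_0)^2-\big|1+(1-p_0)^2\ee^{2\ii n\Omega t_j}\big|\Big).
\]
By \eqref{eq:nonres} and (H2), this is uniformly smaller than $1$. Hence $1-Q=2\big(1-\frac12(1+Q)\big)$ has a uniformly bounded inverse on $\ell^\infty$. We can thus solve $\chi-P_0\chi=F$ harmonic by harmonic. The transition probabilities and crossing times differ from the static ones by $\cO(\eps)$, and $\chi$ is uniformly Lipschitz in $\tau$. So $P\chi=P_0\chi+\cO(\eps)$.
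\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
\textbf{Step 1: An almost harmonic coordinate.}
Let $Y_0(j,\pm)=j(1-p_0)/p_0\pm\frac12$. From $(j,\pm)$, this function changes by $\pm(1-p_0)/p_0$ at a transmission and by $\mp1$ at a reflection. Thus
\[
PY_0-Y_0=\pm\frac{p-p_0}{p_0},
\]
where $p$ is the transmission probability at the next impact. In a resonator, $\sigma=\frac\delta r\big(1-\frac\eps2(a_i+b_i)+\cO(\eps^2)\big)$. So the right-hand side is $\eps F+\cO(\eps^2)$ with $F$ oscillating. Take $\chi$ from Lemma~\ref{lem:corrector} and set $Y=Y_0+\eps\chi$. From every state, the one-step increment $\Delta$ of $Y$ satisfies
\begin{equation}\label{eq:incr}
C^{-1}\le|\Delta|\le C,\qquad|\E\Delta|\le C\eps^2 .
\end{equation}
For $N<\infty$ we subtract a constant from $Y$ so that $Y=\cO(1)$ in the middle layer $I_N$.

\medskip\noindent\textbf{Step 2: Survival probability.}
Let $N<\infty$, $\psi(y)=\ee^{-y^2}$ and $y=Y/L$, where $L\ge1$ is such that $L|\E\Delta|\le1$ at every state. Taylor's formula gives
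\begin{equation}\label{eq:taylor}
\E\,\psi(y+\Delta/L)-\psi(y)=L^{-2}\psi(y)\big[(2y^2-1)\E[\Delta^2]-2yL\,\E\Delta\big]+\cO(L^{-3}).
\end{equation}
By \eqref{eq:incr}, there is a constant $y_0$ such that the bracket is at least $1$ for $|y|\ge y_0$. If $L$ exceeds a large constant $L_0$, then \eqref{eq:taylor} is nonnegative for $y_0\le|y|\le y_0+1$. It is at least $-CL^{-2}$ for $|y|\le y_0$. The function
\[
h=\big(\psi(Y/L)-\psi(y_0+1)\big)_+
\]
is bounded below by a positive constant where $|y|\le y_0$, and it vanishes where $|y|\ge y_0+1$. Consequently $Ph\ge(1-CL^{-2})h$ everywhere.

Choose $L=C_1^{-1}\min(N,\eps^{-2})$ with $C_1$ large, and suppose that $L\ge L_0$. Then $L|\E\Delta|\le1$, and $h$ vanishes outside $X$. Since $h\le1$, induction gives
\[
\E_{e_0,\tau}[\mathbf 1_{\cA_n}]\ge\E_{e_0,\tau}[h(e_n,\tau_n)\mathbf 1_{\cA_n}]\ge(1-CL^{-2})^nh(e_0,\tau).
\]
For $e_0$ in the middle layer, we conclude that $Z_n(0)\ge C^{-1}(1-CL^{-2})^n$.

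\medskip\noindent\textbf{Step 3: The lower bound.}
By Lemma~\ref{lem:k}(ii), $\eta\ge\eps^2/C$. Combining Step~2 with \eqref{eq:holder}, Proposition~\ref{prop:gap} and Lemma~\ref{lem:time}(i), we obtain
\[
\Gamma\ge\frac{\eps^2}C-\frac C{L^2}\ge\frac{\eps^2}C-\frac{C'}{N^2}-C'\eps^4 .
\]
For small $\eps$ this is the lower bound in \eqref{eq:law}. For $N=\infty$ the same argument applies with $Z_n(0)=|W|$. In the remaining case $L<L_0$, the number $N$ is bounded by a constant. The ray that is always reflected gives $\Gamma\ge\tau_-^{-1}\log p_*$, and the bound follows by enlarging $C$.

\medskip\noindent\textbf{Step 4: The upper bound.}
By \eqref{eq:phi}, $J_1=1+\eps F_1+\cO(\eps^2)$, where $F_1=\frac12\big(g_j(\Omega\tau)-g_j(\Omega\tau+\Omega t_j)\big)$ is oscillating. Let $\chi_1$ be given by Lemma~\ref{lem:corrector} for $F_1$. The random variable
\[
\widetilde J=J_1\,\frac{1+\eps\chi_1(e_1,\tau_1)}{1+\eps\chi_1(e_0,\tau_0)}
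\]
satisfies $\widetilde J=1+\cO(\eps)$ and $\E\widetilde J=1+\cO(\eps^2)$.

Let $\theta=1/(C_2N)$, with $C_2$ so large that $|\theta Y|\le1$ on $X$ and on the two layers adjacent to it. For $N=\infty$ this means $\theta=0$. On these layers, $h_1=(1+\eps\chi_1)\cos(\theta Y)$ lies between two positive constants. For $e_0$ in $X$,
\begin{align*}
\frac{\E[J_1h_1(e_1,\tau_1)]}{h_1(e_0,\tau_0)}
&=\E\Big[\widetilde J\,\Big(1-\theta\Delta\tan(\theta Y)-\tfrac12\theta^2\Delta^2+\cO(\theta^3)\Big)\Big]\\
&=1-\tfrac12\theta^2\,\E[\Delta^2]+\cO(\eps^2+\eps\theta+\theta^3).
\end{align*}
If $C_2$ is large, \eqref{eq:incr} and Young's inequality bound this by $1+C\eps^2-\theta^2/C$. Iterating, we get $\E[J_n\mathbf 1_{\cA_n}]\le C\exp\big(n(C\eps^2-\theta^2/C)\big)$. Lemma~\ref{lem:time}(ii) gives the upper bound in \eqref{eq:law}. The last assertion of the theorem follows from Theorem~\ref{thm:rays}(iii).
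\end{proof}

\section{The high-contrast limit}\label{sec:6}

For small $\delta$, a ray is reflected many times between two transmissions. Averaging over these reflections produces the gain matrix \eqref{eq:M}.

\begin{proof}[Proof of Theorem \ref{thm:contrast}]
Let $H$ be a positive eigenvector of $\cM$ for $\lambda_*$, extended by $H_0=H_{2N}=0$. We put $c_0=c_{2N}=1$, and write $j(t)$ for the layer occupied by the ray at time $t$.

\medskip\noindent\textbf{Step 1: Expansion in the number of transmissions.}
At either end of $D_i$, the probability \eqref{eq:p} is
\[
p(t)=\delta\widetilde p(t)+\cO(\delta^2),\qquad\widetilde p(t)=\frac{4c_{2i-1}(t)}{1+\eps b_i(\Omega t)} .
\]
Let $\widetilde p_j^{\,\pm}$ be this function at the right and left ends of $I_j$, and set
\[
F_j^\pm(t)=\widetilde p_j^{\,\pm}(t)\Big(\frac{c_j(t)}{c_{j\pm1}(t)}H_{j\pm1}-H_j\Big).
\]
Comparison with \eqref{eq:M} shows that
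\begin{equation}\label{eq:avg}
\frac1{2d_j}\big\langle c_j(F_j^++F_j^-)\big\rangle=(\cM H)_j=\lambda_*H_j .
\end{equation}

Let $L\ge1$ be a multiple of $T$ with $\delta L$ small, and start the ray at a state $z$ in $I_j$. During $[0,L]$ it has at most $CL$ impacts, with $C$ independent of $\Omega$. Each is a transmission with probability $\cO(\delta)$, and each transmission changes the gain by a bounded factor. The rays with at least two transmissions therefore contribute at most $\sum_{n\ge2}(C\delta L)^n/n!=\cO(\delta^2L^2)$ to $\E_z[G_L]$.

Let $\tau_m^\pm\in[0,L]$ be the times at which the ray that is always reflected hits the two ends of $I_j$. The probability of exactly one transmission, occurring at $\tau_m^\pm$, is $\delta\widetilde p_j^{\,\pm}(\tau_m^\pm)(1+\cO(\delta L))$. The probability of none is $1-\delta\sum_{\pm,m}\widetilde p_j^{\,\pm}(\tau_m^\pm)+\cO(\delta^2L^2)$. Hence
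\begin{equation}\label{eq:first}
\E_z\big[G_LH_{j(L)}\big]=H_j+\delta\sum_{\pm,m}F_j^\pm(\tau_m^\pm)+\cO(\delta^2L^2).
\end{equation}

\medskip\noindent\textbf{Step 2: Averaging.}
We claim that, uniformly in $z$,
\begin{equation}\label{eq:birkhoff}
\frac1L\sum_mF_j^\pm(\tau_m^\pm)=\frac{\langle c_jF_j^\pm\rangle}{2d_j}+\cO(\omega).
\end{equation}
In case (i), $\omega=\omega(L)$ is independent of $\delta$ and tends to zero as $L\to\infty$. In case (ii), we take $L=T$ and $\omega=\Omega$.

For each sign, the times $\tau_m^\pm$ form an orbit of $\varphi_j^2$ with $L\langle c_j\rangle/(2d_j)+\cO(1)$ points. In case (i), the claim therefore follows from the unique ergodicity in Lemma~\ref{lem:irr}. In case (ii), $F_j^\pm$ varies by $\cO(\Omega)$ during a round trip, and the integral of $c_j$ over a round trip is $2d_j$. So
\[
F_j^\pm(\tau_m^\pm)=\frac1{2d_j}\int_{\tau_m^\pm}^{\varphi_j^2(\tau_m^\pm)}c_jF_j^\pm\dd t+\cO(\Omega).
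\]
Summing these $\cO(1/\Omega)$ terms gives $T\langle c_jF_j^\pm\rangle/(2d_j)+\cO(1)$, as claimed.

By \eqref{eq:avg}--\eqref{eq:birkhoff},
\[
\E_z\big[G_LH_{j(L)}\big]=H_j\big(1+\delta L\lambda_*+\cO(\delta L\omega+\delta^2L^2)\big).
\]
Since $L$ is a period and $H$ is positive on $X$, both the upper and the lower bound can be iterated by the Markov property. This yields
\[
\Gamma=\delta\lambda_*+\cO(\delta\omega+\delta^2L).
\]
Letting first $\delta\to0$ and then $L\to\infty$ proves (i). The choice $L=2\pi/\Omega$ proves (ii).

\medskip\noindent\textbf{Step 3: The critical length.}
The $m_k$ are the moments of a nonconstant positive function with respect to a positive weight. By the Cauchy--Schwarz inequality, $m_1/m_0<m_2/m_1<m_3/m_2$, so $\mathfrak g>1$.

Write $\cM=\mathcal D(\mathcal N-1)$, where $\mathcal D$ is the positive diagonal matrix with entries $4m_2/\ell_i$ and $4m_1/s_i$. The matrix $\mathcal N$ is tridiagonal with zero diagonal. Its nonzero entries are $m_3/(2m_2)$ in the odd rows and $m_0/(2m_1)$ in the even rows. A diagonal similarity turns all of them into $\sqrt{\mathfrak g}/2$. The largest eigenvalue of $\mathcal N$ is therefore $\mu=\sqrt{\mathfrak g}\cos\frac\pi{2N}$, with a positive eigenvector $v$.

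Pair the identity $\cM v=(\mu-1)\mathcal Dv$ with the positive left eigenvector of $\cM$. This shows that $\lambda_*$ has the sign of $\mu-1$. Finally, $\mu>1$ is equivalent to $\tan^2\frac\pi{2N}<\mathfrak g-1$, which is \eqref{eq:Nc}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:compact}}\label{app}

Let $B(s)$ be the bounded operator on the right-hand side of \eqref{eq:system}. By Duhamel's formula, $\mathcal R(t)=U(t)-U_0(t,0)$ satisfies
\[
\mathcal R(t)=\mathcal R_1(t)+\int_0^tU_0(t,s)B(s)\mathcal R(s)\dd s,\qquad
\mathcal R_1(t)=\int_0^tU_0(t,s)B(s)U_0(s,0)\dd s .
\]
Gronwall's inequality gives, with $C$ depending on $t$,
\begin{equation}\label{eq:gronwall}
\|\mathcal R(t)f\|\le\|\mathcal R_1(t)f\|+C\int_0^t\|\mathcal R_1(s)f\|\dd s .
\end{equation}

We show that $\mathcal R_1(t)$ has a bounded integral kernel. The rays that end at $z'$ at time $t$ consist of a bounded number of segments, each within one layer. By \eqref{eq:sum}, $(\mathcal R_1(t)f)(z')$ is a sum of integrals over these segments. On a segment $s\mapsto(x(s),\pm)$ in $I_j$, the integrand is a bounded multiple of $(U_0(s,0)f)(x(s),\mp)$. The direction is reversed because $B(s)$ is off-diagonal. Applying \eqref{eq:sum} once more, we obtain a bounded number of integrals of the form
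\[
\int A(s)\,f\big(y(s),\varsigma\big)\dd s .
\]
Here $A$ is bounded, $\varsigma$ is a fixed sign, and $y(s)$ is the initial position of the ray that reaches $(x(s),\mp)$ at time $s$ through a fixed sequence of reflections and transmissions.

The characteristic of direction $\mp$ through $(x(s),s)$ is labelled by $x(s)\pm\int_0^sc_j$. Along our segment, this label has the derivative $\pm2c_j(s)$. By \eqref{eq:jac}, $y$ is a monotone function of the label, and the modulus of its derivative is a gain. Hence $y(s)$ is monotone, and $|y'(s)|$ lies between two positive constants. After the change of variable from $s$ to $y$, we see that $\mathcal R_1(t)$ has a bounded kernel. This kernel vanishes for $|x-x'|>t\sup c$.

Consequently, $\mathcal R_1(t)$ is a Hilbert--Schmidt operator on functions supported in a fixed bounded set. In the periodic case it is also Hilbert--Schmidt on each space of quasi-periodic functions. In either setting, $f_n\rightharpoonup0$ implies that $\|\mathcal R_1(s)f_n\|\to0$, boundedly for $0\le s\le t$. The lemma follows from \eqref{eq:gronwall} and dominated convergence. \qed

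\end{document}
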